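# Cyclic codes are almost asymptotically good

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over every finite field we construct three infinite families of cyclic $[n,k,d]$ codes.

1. The first has linear distance and dimension $n/(\log n)^{O(\log\log\log n)}$.
2. The second has rate tending to $1$ and distance at least $n/(\log n)^{0.74}$, which beats BCH codes by a power of $\log n$.
3. The third has any prescribed rate, and both its distance and its dual distance are $n^{1-o(1)}$.

In particular, there are binary self-dual cyclic codes and binary duadic codes of distance $n^{1-o(1)}$, far beyond the square-root bound. The constructions are deterministic and unconditional.

## 1. Introduction

Fan and Lin [FL13] showed that the Gilbert–Varshamov bound is the threshold for random quasi-abelian codes when the group is fixed and the index grows. Good codes also exist for index 2 and growing group [Ka, BM]. The remaining case is index 1. It contains the question of Assmus, Mattson and Turyn from the 1960s, highlighted in the survey [FL22]: *are cyclic codes asymptotically good?*

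We do not settle this question. We obtain cyclic codes that fall short of being good only by a factor $n^{o(1)}$, in three regimes. Throughout, the prime power $q$ is fixed, codes are linear, and $\log=\log_2$.

### Linear distance

Primitive BCH codes of fixed relative designed distance $\delta$ have dimension at most $n^{1-c(\delta)}$, with $c(\delta)>0$ [Ma, Be68]. All published families of cyclic codes with linear distance that I know of lose such a power of $n$. We reduce the loss to nearly polylogarithmic.

**Theorem 1.** *Let $0<\varepsilon<1$. For every sufficiently large $s$ there is a cyclic $[n,k,d]$ code over $\mathbb F_q$ with $\frac12q^{2^{s-1}}\le n\le q^{2^s}-1$ and*
$$d\ge(1-\varepsilon)\Big(1-\frac1q\Big)n,\qquad k\ge\Big(\frac{\varepsilon}{8s}\Big)^{s}n=\frac{n}{(\log n)^{O(\log\log\log n)}}.$$
*If $q$ is even, then $n=q^{2^s}-1$.*

The constant $1-1/q$ is optimal, by the Plotkin bound.

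### High rate

Primitive binary BCH codes of rate $R$ have $d\sim 2n\ln(1/R)/\log n$ [Be72]. For $R<1/2$, Berlekamp and Justesen [BJ] obtained $d\ge(1-2R)n/\sqrt{2\log n}$, assuming that $\operatorname{ord}_p(2)=(p-1)/2$ for infinitely many primes $p$. For $R>1/2$ I know of no improvement on the order $n/\log n$, even a conditional one.

For $0<\theta<1$, let $\mathrm H(\theta)$ be the statement that $\operatorname{ord}_p(q)\ge p^\theta$ for a set of primes of positive upper relative density. The statement $\mathrm H(0.677)$ is a theorem: it is [KP, Lemma 20], deduced from Baker and Harman [BH]. The generalized Riemann hypothesis (GRH) gives $\mathrm H(\theta)$ for all $\theta<1$ [KP, Theorem 23].

**Theorem 2.** *There is a sequence of cyclic $[n,k,d]$ codes over $\mathbb F_q$ with $n\to\infty$,*
$$k/n\to1\qquad\text{and}\qquad d\ge n/(\log n)^{0.74}.$$
*More generally, $\mathrm H(\theta)$ allows any exponent $c>1/(2\theta)$ in place of $0.74$. Under GRH, any $c>1/2$ is allowed.*

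At rates below $1/2$, this does not improve the conditional bound of [BJ].

### Self-dual codes and dual distance

For quadratic residue and duadic codes, the classical estimate is the square-root bound [HP]. For binary self-dual cyclic codes, Heijne and Top [HT] obtained $d\ge\frac12\sqrt{n+2}$. Chen and Ding [CD] reached $\sqrt n$ and asked whether it can be exceeded. This was answered in 2026 by Wang, Song, Zheng, Chen and Ding [WSZCD]; see also [HZZ]. Cyclic codes with both $d$ and the dual distance $d^\perp$ large are studied in [ZFQ, HH]. For none of these problems do I know of an earlier bound of the form $n^{1/2+c}$ with $c>0$. We obtain the optimal exponent $1$.

**Theorem 3.** *There are a constant $A=A(q)$ and infinitely many odd $n$ for which the following hold, with*
$$\Delta=2^{A(\log\log n\,\cdot\,\log\log\log n)^2}=n^{o(1)}.$$

1. *For every $0<\rho<1$ there is a cyclic $[n,k,d]$ code over $\mathbb F_q$ with*
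$$|k-\rho n|\le\Delta,\qquad d\ge(1-\rho)n/\Delta,\qquad d^\perp\ge\rho n/\Delta.$$
*It contains its dual if $\rho\ge1/2$.*
2. *There is a duadic $[n,(n+1)/2,d]$ code over $\mathbb F_q$ that contains its dual and has $d\ge n/(2\Delta)$.*
3. *If $q$ is even, there is a self-dual cyclic $[2n,n,d]$ code over $\mathbb F_q$ with $d\ge n/(2\Delta)$.*

By the CSS construction, part 1 also gives cyclic quantum codes of any fixed asymptotic rate below 1 and distance $n^{1-o(1)}$.

### Method

The spectrum of a cyclic code must be stable under the Frobenius map. This is what prevents the use of Reed–Solomon codes over a small field. On a product of groups of coprime orders, however, fixing a character of one factor enlarges the field of definition for the remaining factors.

A single such step is generalized concatenation [BZ], applied to cyclic codes by Berlekamp and Justesen [BJ] and by Jensen [Je]. We iterate it along three kinds of field towers:

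- Theorem 1 uses quadratic extensions.
- Theorem 2 uses many cyclotomic extensions, an averaged square-root bound, and the law of large numbers.
- Theorem 3 chooses the tower separately for each character. The lengths have so many prime factors that only a negligible part of the length is spent on enlarging the field.

## 2. Preliminaries

All fields are finite extensions of $\mathbb F_q$ inside a fixed algebraic closure $\overline{\mathbb F}_q$. Unless stated otherwise, groups are cyclic of order coprime to $q$.

Let $G$ have order $n$, and put $\widehat G=\operatorname{Hom}(G,\overline{\mathbb F}_q^{\,*})$. For a field $F=\mathbb F_Q$ and $f\in F^G$, define
$$\hat f(\chi)=\sum_x f(x)\chi(x),\qquad \operatorname{spec}f=\{\chi:\hat f(\chi)\ne0\}.$$
Then $f(x)=n^{-1}\sum_\chi\hat f(\chi)\chi(x)^{-1}$ and $\hat f(\chi^Q)=\hat f(\chi)^Q$.

A subset of $\widehat G$, or a function on $\widehat G$, is *$F$-stable* if it is invariant under $\chi\mapsto\chi^Q$. The orbit of $\chi$ under this map has size $[F(\chi):F]$, where $F(\chi)$ is generated over $F$ by the values of $\chi$.

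We use two standard facts [HP].

**(F1)** If $S$ is $F$-stable, then $C_F(S)=\{f\in F^G:\operatorname{spec}f\subseteq S\}$ is a cyclic code of dimension $|S|$. Its dual is $C_F(\widehat G\setminus S^{-1})$.

**(F2)** If $\omega$ generates $\widehat G$, and $f\neq0$ has spectrum in $\{\omega^a,\dots,\omega^{a+r}\}$, then $\operatorname{wt}f\ge n-r$. This is the BCH bound.

Now let $G$ and $H$ have coprime orders, so that $G\times H$ is cyclic. For $f\in F^{G\times H}$ and $\chi\in\widehat G$, put
$$f_\chi(y)=\sum_{x\in G}f(x,y)\chi(x)\qquad(y\in H).$$
Then
$$f_\chi\in F(\chi)^H,\qquad \widehat{f_\chi}(\psi)=\hat f(\chi,\psi),\qquad f_{\chi^Q}(y)=f_\chi(y)^Q. \tag{1}$$

**Gluing.** Choose a representative $\chi$ of each orbit in $\widehat G$. For each representative choose an $F(\chi)$-stable function $\varphi_\chi$ on $\widehat H$. Then
$$\varphi(\chi^{Q^j},\psi^{Q^j})=\varphi_\chi(\psi)\qquad(j\ge0) \tag{2}$$
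defines an $F$-stable function on $\widehat G\times\widehat H$. It is well defined because $\chi^{Q^j}=\chi$ exactly when $Q^j$ is a power of $|F(\chi)|$. For every $\chi'$ in the orbit of $\chi$, the function $\varphi(\chi',\cdot)$ is a rearrangement of $\varphi_\chi$.

## 3. Distance profiles

**Definition.** Let $F\subseteq E$ be fields. An *$(F,E)$-profile* on $G$ is an $F$-stable function $\lambda:\widehat G\to[0,1]$ such that

- **(P1)** every nonzero $f\in F^G$ satisfies $\operatorname{wt}f\ge|G|\min_{\chi\in\operatorname{spec}f}\lambda(\chi)$;
- **(P2)** $F(\chi)=E$ whenever $\lambda(\chi)>0$.

We regard $\lambda$ as a random variable, with $\chi$ uniform in $\widehat G$. By (F1) and (P1),
$$C_F(\{\lambda\ge\delta\})\text{ has rate }\Pr[\lambda\ge\delta]\text{ and relative distance at least }\delta. \tag{3}$$

The next lemma is the generalized concatenation bound, in a form that can be iterated.

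**Lemma 4.** *Let $\lambda$ be an $(F,E)$-profile on $G$ and $\mu$ an $(E,E')$-profile on $H$, where $\gcd(|G|,|H|)=1$. Then $G\times H$ has an $(F,E')$-profile $\nu$ distributed as the product of independent copies of $\lambda$ and $\mu$.*

*Proof.* Define $\nu$ by (2), with $\varphi_\chi=\lambda(\chi)\mu$. This function is $F(\chi)$-stable, since either it is zero or $F(\chi)=E$. The distribution of $\nu$ is as claimed.

If $\chi$ is a representative and $\nu(\chi,\psi)>0$, then $F(\chi,\psi)=E(\psi)=E'$. Characters in the same orbit generate the same field, so (P2) holds.

For (P1), let $f\neq0$ and $T=\{\chi:f_\chi\ne0\}$. By (1), the nonempty set $T$ is $F$-stable. So some representative $\chi\in T$ minimizes $\lambda$ on $T$. Let $\psi$ minimize $\mu$ on $\operatorname{spec}f_\chi$. Then $(\chi,\psi)\in\operatorname{spec}f$, and it suffices to prove
$$\operatorname{wt}f\ge\lambda(\chi)\mu(\psi)|G||H|.$$
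We may assume $\lambda(\chi)>0$. Then $f_\chi\in E^H$, so $f_\chi(y)\ne0$ for at least $\mu(\psi)|H|$ values of $y$. For each such $y$, the word $f(\cdot,y)$ is nonzero and has spectrum in $T$. It therefore has weight at least $\lambda(\chi)|G|$. ∎

Our basic profile comes from the classical cyclic MDS codes of length $Q+1$.

**Lemma 5.** *Let $Q=q^m$ with $m$ even. Put $N=Q+1$ if $q$ is even, and $N=(Q+1)/2$ if $q$ is odd. Then $\gcd(N,Q-1)=1$, and the group of order $N$ has an $(\mathbb F_Q,\mathbb F_{Q^2})$-profile $\lambda$ with*
$$\Pr[\lambda\ge1-\eta]\ge\eta-2/N\qquad(0<\eta<1).$$

*Proof.* If $q$ is odd, then $Q\equiv1\pmod4$. So $N$ is odd in all cases. Since $\gcd(N,Q-1)$ divides 2, it equals 1.

Let $\omega$ generate the character group. Set $\lambda(1)=0$ and
$$\lambda(\omega^a)=1-2|a|/N\qquad(0<|a|<N/2).$$
Since $Q\equiv-1\pmod N$, the nontrivial orbits are the pairs $\{\omega^a,\omega^{-a}\}$. This gives stability and (P2). Property (P1) follows from (F2). Finally, $\lambda\ge1-\eta$ holds for exactly $2\lfloor\eta N/2\rfloor$ characters. ∎

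## 4. Proof of Theorem 1

Put $Q_i=q^{2^i}$ and $\eta=\varepsilon/s$. Let $j$ be least with $Q_j\ge8/\eta$. For large $s$ we have $2\le j<s$ and $Q_j=Q_{j-1}^2<(8/\eta)^2$.

**The first factor.** Let $G_*$ have order $Q_j-1$, and let $\omega:G_*\to\mathbb F_{Q_j}^*$ be an isomorphism. Define $\lambda_*=1-1/q$ on the orbit $\{\omega,\omega^q,\omega^{q^2},\dots\}$, and $\lambda_*=0$ elsewhere.

A nonzero word over $\mathbb F_q$ with spectrum in this orbit has the form $x\mapsto\operatorname{Tr}_{\mathbb F_{Q_j}/\mathbb F_q}(c\,\omega(x)^{-1})$ with $c\ne0$. Its weight is $(1-1/q)Q_j$. Hence $\lambda_*$ is an $(\mathbb F_q,\mathbb F_{Q_j})$-profile, and
$$\Pr[\lambda_*=1-1/q]\ge1/Q_j\ge(\eta/8)^2.$$

**The other factors.** For $j\le i<s$, Lemma 5 with $Q=Q_i$ gives an $(\mathbb F_{Q_i},\mathbb F_{Q_{i+1}})$-profile $\lambda_i$ on a group of order $N_i\ge Q_i/2\ge4/\eta$. Thus
$$\Pr[\lambda_i\ge1-\eta]\ge\eta/2.$$

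**The product.** The numbers $Q_j-1,N_j,\dots,N_{i-1}$ all divide $Q_i-1$, which is coprime to $N_i$. So all the group orders are pairwise coprime. Their product $n$ is at least $N_{s-1}\ge Q_{s-1}/2$. It divides
$$(Q_j-1)\prod_{i=j}^{s-1}(Q_i+1)=Q_s-1,$$
with equality when $q$ is even.

Repeated use of Lemma 4 gives a profile $\nu$ over $\mathbb F_q$ on the cyclic group of order $n$. It is distributed as the independent product $\lambda_*\lambda_j\cdots\lambda_{s-1}$. Since $(1-\eta)^{s-j}\ge1-\varepsilon$ and $j\ge2$,
$$\Pr\big[\nu\ge(1-\varepsilon)(1-1/q)\big]\ge(\eta/8)^2(\eta/2)^{s-j}\ge(\eta/8)^s.$$
Now apply (3). The asymptotic form of the bound follows from $s\le\log\log n+O(1)$. ∎

## 5. Proof of Theorem 2

The first lemma shows that a square-root bound holds *on geometric average* along a chain of power residue codes whose rates run from about $1/K$ to about 1.

**Lemma 6.** *Let $K\ge2$, and let $p\equiv1\pmod K$ be a prime not dividing $q$. Suppose that $|F|$ is a $K$-th power modulo $p$. Let $E$ be obtained from $F$ by adjoining the $p$-th roots of unity. Then $\mathbb Z/p$ has an $(F,E)$-profile $\lambda$ with $\lambda(\chi)\ge1/p$ for all $\chi\ne1$ and*
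$$\frac1{p-1}\sum_{\chi\ne1}\log\frac1{\lambda(\chi)}\le\Big(\frac12+\frac1{2K}\Big)\log p+\frac12\log K.$$

*Proof.* Let $g$ be a primitive root modulo $p$, let $\Gamma=\langle g^K\rangle$, and let $\omega$ be a nontrivial character. For $1\le j\le K$, the set
$$S_j=\{\omega^a:a\in\Gamma\cup g\Gamma\cup\dots\cup g^{j-1}\Gamma\}$$
is $F$-stable. Let $d_j$ be the minimum distance of $C_F(S_j)$, so that $d_1\ge\dots\ge d_K\ge1$.

Put $\lambda(1)=0$, and $\lambda(\omega^a)=d_j/p$ for $a\in g^{j-1}\Gamma$. Property (P2) is clear. Property (P1) is trivial if $1\in\operatorname{spec}f$. Otherwise it follows by taking the least $j$ with $\operatorname{spec}f\subseteq S_j$.

We claim that
$$d_j\,d_{K-j}\ge p/K\qquad(1\le j<K). \tag{4}$$
The codes $C_F(S_K\setminus S_j)$ and $C_F(S_{K-j})$ differ by the coordinate permutation $x\mapsto g^jx$. So we can choose $f\in C_F(S_j)$ of weight $d_j$ and $h\in C_F(S_K\setminus S_j)$ of weight $d_{K-j}$. Fix $x_0\in\operatorname{supp}f$ and $u_0\in\operatorname{supp}h$.

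For $\gamma\in\Gamma$, the word $x\mapsto h(\gamma^{-1}x)$ still has spectrum in $S_K\setminus S_j$. Its convolution with $f$ is therefore zero. In particular,
$$\sum_{x+\gamma u=x_0+\gamma u_0}f(x)h(u)=0.$$
The term $(x_0,u_0)$ is nonzero, so there is another nonzero term $(x,u)$. It satisfies $x\ne x_0$, $u\ne u_0$ and $\gamma=(x_0-x)/(u-u_0)$. Distinct $\gamma$ thus give distinct pairs $(x,u)$. Hence $(d_j-1)(d_{K-j}-1)\ge|\Gamma|=(p-1)/K$, which implies (4).

By (4), $\sum_{j=1}^K\log d_j\ge\frac{K-1}2\log(p/K)$. The average in the lemma equals $\log p-\frac1K\sum_j\log d_j$, and the bound follows. ∎

**Lemma 7.** *Assume $\mathrm H(\theta)$, and let $0<\varepsilon<\theta/2$. There is a prime $K\ge1/\varepsilon$ with the following property. For every $r\ge1$ there are arbitrarily large $x$ and distinct primes $p_1,\dots,p_r\in[x^{1-\varepsilon},x]$, all congruent to $1$ modulo $K$, such that*
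$$\operatorname{ord}_{p_1\cdots p_r}(q)\ge x^{r(\theta-2\varepsilon)}.$$

*Proof.* Let $\alpha>0$ be the upper density in $\mathrm H(\theta)$. Choose a finite set $\mathcal K$ of primes, each at least $1/\varepsilon$, with $\prod_{K\in\mathcal K}(1-\frac1{K-1})<\alpha$. This product is the density of the primes that are not $1$ modulo any member of $\mathcal K$.

Hence there are $K\in\mathcal K$ and $\alpha'>0$ such that, for arbitrarily large $x$, at least $\alpha'x/\log x$ primes $p\in[x^{1-\varepsilon},x]$ satisfy $p\equiv1\pmod K$ and $\operatorname{ord}_p(q)\ge p^\theta$.

For a given $p\le x$, the number $p-1$ has $x^{o(1)}$ divisors. So at most $x^{1-\varepsilon/r+o(1)}$ primes $p'\le x$ have $\gcd(p-1,p'-1)>x^{\varepsilon/r}$. We can therefore choose $p_1,\dots,p_r$ greedily among the primes above, with $\gcd(p_i-1,p_j-1)\le x^{\varepsilon/r}$ for $i\neq j$. Writing $t_i=\operatorname{ord}_{p_i}(q)$, we obtain
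$$\operatorname{lcm}(t_1,\dots,t_r)\ge\frac{\prod_it_i}{\prod_{i<j}\gcd(t_i,t_j)}\ge x^{r\theta(1-\varepsilon)-r\varepsilon/2}\ge x^{r(\theta-2\varepsilon)}.\qquad∎$$

*Proof of Theorem 2.* Assume $\mathrm H(\theta)$ and fix $c>1/(2\theta)$. Let $0<\varepsilon<\theta/2$ be small enough that
$$\tfrac12+3\varepsilon\le c(\theta-2\varepsilon).$$
We construct arbitrarily long cyclic codes of rate at least $(1-2\varepsilon)^3$ and relative distance at least $(\log n)^{-c}$. Letting $\varepsilon\to0$ then proves the theorem, because $1/(2\cdot0.677)<0.74$.

Take $K$ from Lemma 7 and $r=\lceil\varepsilon^{-3}\rceil$. Take $x$ large and $p_1,\dots,p_r$ as in that lemma. We combine $r+2$ profiles.

**The first factor.** Let $F_0=\mathbb F_{q^{2K}}$, and let $G_0$ have order $q^{2K}-1$. Put $\lambda_0(\chi)=q^{-2K}$ if $\mathbb F_q(\chi)=F_0$, and $\lambda_0(\chi)=0$ otherwise. Every nonzero word has weight at least 1, so this is an $(\mathbb F_q,F_0)$-profile.

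Since $K$ is prime, a character with $\lambda_0(\chi)=0$ takes its values in $\mathbb F_{q^K}$ or in $\mathbb F_{q^2}$. There are at most $2(q^K-1)$ such characters. Therefore
$$\Pr[\lambda_0=q^{-2K}]\ge1-\frac2{q^K+1}\ge1-2\varepsilon. \tag{5}$$

**The middle factors.** For $1\le i\le r$, obtain $F_i$ from $F_{i-1}$ by adjoining the $p_i$-th roots of unity. Since $|F_{i-1}|$ is a power of $q^K$, Lemma 6 gives an $(F_{i-1},F_i)$-profile $\lambda_i$ on $\mathbb Z/p_i$.

Choose the $r$ characters independently. For large $x$, all of them are nontrivial with probability at least $1-\varepsilon$. Conditionally on this event, the variables $Y_i=\log(1/\lambda_i)/\log x$ are independent and lie in $[0,1]$. For large $x$, their means are at most $\frac12+\varepsilon$. By Chebyshev's inequality, $\sum_iY_i>r(\frac12+2\varepsilon)$ has conditional probability at most $1/(r\varepsilon^2)\le\varepsilon$. Thus
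$$\Pr\big[\lambda_1\cdots\lambda_r\ge x^{-r(1/2+2\varepsilon)}\big]\ge1-2\varepsilon. \tag{6}$$

**The last factor.** Write $|F_r|=Q=q^m$. Then $m$ is even, and $m\ge x^{r(\theta-2\varepsilon)}$. Lemma 5 gives an $(F_r,\mathbb F_{Q^2})$-profile $\lambda_{r+1}$ on a group of order $N\ge Q/2$. For large $x$,
$$\Pr[\lambda_{r+1}\ge\varepsilon]\ge1-2\varepsilon. \tag{7}$$

**The product.** For large $x$, each $p_i$ exceeds $|G_0|$. The numbers $|G_0|,p_1,\dots,p_r$ all divide $Q-1$, which is coprime to $N$. So the $r+2$ group orders are pairwise coprime. Their product $n$ is at least $3N>q^m$, and hence $\log n\ge m$.

By Lemma 4, (3) and (5)–(7), there is a cyclic code over $\mathbb F_q$ of length $n$ and rate at least $(1-2\varepsilon)^3$. For large $x$, its relative distance is at least
$$\varepsilon q^{-2K}x^{-r(1/2+2\varepsilon)}\ge x^{-r(1/2+3\varepsilon)}\ge m^{-c}\ge(\log n)^{-c}.\qquad∎$$

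## 6. Proof of Theorem 3

The previous constructions discard the characters that generate too small a field. Those characters then appear in the dual code, where we have no control over them. To bound both distances we must treat every character.

We do this by arranging all characters around a circle so that every arc behaves almost like the spectrum of a Reed–Solomon code. Let $\Omega(t)$ denote the number of prime factors of $t$, counted with multiplicity.

**Lemma 8.** *Let $X\ge2$, and let $n=|G|$ be a product of $M\ge0$ distinct odd primes, each at most $X$. Let $F=\mathbb F_Q$. Suppose that $t=\operatorname{ord}_n(Q)$ is odd and that $w\ge\Omega(t)$ is an integer. Then there is an $F$-stable map*
$$\tau:\widehat G\to\tfrac1n\mathbb Z/\mathbb Z\qquad\text{with}\qquad\tau(\chi^{-1})=-\tau(\chi)$$
*such that, for every closed arc $J\subset\mathbb R/\mathbb Z$ of length $\rho<1$:*

*(a) $\big||\tau^{-1}(J)|-\rho n\big|\le(1+MX)^w$;*

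*(b) every nonzero $f\in C_F(\tau^{-1}(J))$ has $\operatorname{wt}f\ge(1-\rho)n/X^w$.*

*Proof.* We use induction on $M$, for all $F$ and $w$ simultaneously.

Suppose first that $t=1$, which includes the case $M=0$. Then every function on $\widehat G$ is $F$-stable. Put $\tau(\omega^a)=a/n$ for a generator $\omega$. The set $\tau^{-1}(J)$ consists of $\lfloor\rho n\rfloor$ or $\lfloor\rho n\rfloor+1$ consecutive powers of $\omega$. This gives (a), and (F2) gives (b).

Now suppose that $t>1$. Choose a prime $p\mid n$ with $e=\operatorname{ord}_p(Q)>1$, and write $G=\mathbb Z/p\times H$. Every nontrivial character of $\mathbb Z/p$ generates $E=\mathbb F_{Q^e}$ over $F$. Moreover,
$$\operatorname{ord}_{|H|}(Q)\mid t,\qquad\operatorname{ord}_{|H|}(Q^e)\mid t/e.$$
So induction gives two maps on $\widehat H$: a map $\tau_0$ for $(F,w)$, and a map $\tau_1$ for $(E,w-1)$.

The nontrivial orbits of characters of $\mathbb Z/p$ have odd size $e$, and inversion fixes no nontrivial character. So inversion preserves none of these orbits. We can therefore choose a set of orbit representatives that is closed under inversion.

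Define $\tau$ by (2), using $\tau_0$ for the trivial character and $\tau_1$ for every other representative. Then $\tau$ is $F$-stable. By the choice of representatives, it changes sign under inversion.

*Proof of (a).* We have
$$|\tau^{-1}(J)|=|\tau_0^{-1}(J)|+(p-1)|\tau_1^{-1}(J)|.$$
With $B=1+(M-1)X$, this differs from $\rho n$ by at most
$$B^w+XB^{w-1}=(1+MX)B^{w-1}\le(1+MX)^w.$$

*Proof of (b).* Suppose that $f_\chi=0$ for all nontrivial characters $\chi$ of $\mathbb Z/p$. Then $f(x,y)=p^{-1}f_1(y)$, and $f_1$ is a nonzero word of $C_F(\tau_0^{-1}(J))$. Hence
$$\operatorname{wt}f=p\operatorname{wt}f_1\ge(1-\rho)n/X^w.$$
Otherwise, by (1), $f_\chi\ne0$ for some nontrivial representative $\chi$, and $f_\chi\in C_E(\tau_1^{-1}(J))$. Whenever $f_\chi(y)\ne0$, the word $f(\cdot,y)$ is nonzero. Hence
$$\operatorname{wt}f\ge\operatorname{wt}f_\chi\ge\frac{(1-\rho)\,n/p}{X^{w-1}}\ge\frac{(1-\rho)n}{X^w}.\qquad∎$$

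The loss $X^w$ does not depend on the number $M$ of primes. So we want very many small primes, modulo whose product $q$ has small odd order. We find them by Prachar's pigeonhole argument, as used in [APR, AGP]. The input is the following theorem, which is the case $B=1/3$ of [AGP, (0.3) and §2]. Here $\pi(y;v,a)$ counts the primes $p\le y$ with $p\equiv a\pmod v$.

> **Theorem (Alford–Granville–Pomerance).** There is a constant $D_0$ such that, for every large $X$, there is a set $\mathcal D(X)$ of at most $D_0$ integers, each exceeding $\ln X$, with the following property. If $\gcd(a,v)=1$, if $1\le v\le\min(X^{1/3},\,y/X^{2/3})$, and if no member of $\mathcal D(X)$ divides $v$, then $\pi(y;v,a)\ge\pi(y)/(2\phi(v))$.

**Lemma 9.** *There are infinitely many odd squarefree $n$, coprime to $q$, with the following properties. The order $\operatorname{ord}_n(q)$ is odd. This order and all prime factors of $n$ are at most some $X$ with $\log X=O(\log\log n\cdot\log\log\log n)$.*

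*Proof.* Let $\ell$ be the characteristic of $\mathbb F_q$, and put $h=4\ell$. If $p\equiv-1\pmod h$ is prime, then $\ell$ is a square modulo $p$, by quadratic reciprocity and its supplement for $\ell=2$. So $\operatorname{ord}_p(q)$ divides the odd number $(p-1)/2$.

Let $z$ be large, let $L_0$ be the product of the first $z$ primes not dividing $h$, and put $X=(hL_0)^3$. Then $\log X=O(z\log z)$.

Every member of $\mathcal D(X)$ exceeds $h$. So any member dividing $hL_0$ shares a prime factor with $L_0$. Delete one such prime from $L_0$ for each of these members. This leaves a divisor $L$ of $L_0$ with at least $z-D_0$ prime factors, such that no member of $\mathcal D(X)$ divides $hL$.

For each $b\mid L$, apply the theorem with $v=hb$ and $y=hbX^{2/3}\le X$. The number of primes $p\le y$ with $p\equiv1\pmod b$ and $p\equiv-1\pmod h$ is at least
$$\frac{y}{2hb\ln y}\ge\frac{X^{2/3}}{2\ln X}.$$
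Each of them has the form $p=1+ub$ with $1\le u\le hX^{2/3}$. Sum over the divisors $b$ of $L$. By pigeonhole, a single value of $u$ occurs for
$$M\ge\frac{2^{z-D_0}}{2h\ln X}\ge2^{z/2}$$
different divisors $b$.

Let $n$ be the product of the corresponding $M$ distinct primes $1+ub$. Each of them is at most $X$. The order $\operatorname{ord}_n(q)$ is odd and divides $uL$, and $uL\le X$. Finally, $\log n\ge M$ gives $z\le2\log\log n$, which yields the bound on $\log X$. ∎

*Proof of Theorem 3.* Take $n$ and $X$ from Lemma 9. Apply Lemma 8 with $F=\mathbb F_q$ and $w=\lfloor\log X\rfloor$. Since $M\le X$, both $X^w$ and $(1+MX)^w$ are at most $2^{3(\log X)^2}$. This is at most $\Delta$ for a suitable $A$.

**Part 1.** Take $C=C_F(\tau^{-1}([0,\rho]))$. By (F1) and the identity $\tau(\chi^{-1})=-\tau(\chi)$,
$$C^\perp=C_F\big(\tau^{-1}((0,1-\rho))\big)\subseteq C_F\big(\tau^{-1}([0,1-\rho])\big).$$
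Lemma 8 gives the three bounds. If $\rho\ge1/2$, the display shows that $C^\perp\subseteq C$.

**Part 2.** Since $n$ is odd, $\tau$ never equals $1/2$, and $\tau(1)=0$. All orbits in $\widehat G$ have odd size, and inversion fixes no nontrivial character. So inversion groups the nontrivial orbits into pairs.

Let $S$ consist of the trivial character, the set $\tau^{-1}((0,\frac12))$, and one orbit from each such pair inside $\tau^{-1}(0)$. Then
$$S\cup S^{-1}=\widehat G,\qquad S\cap S^{-1}=\{1\},\qquad S\subseteq\tau^{-1}([0,\tfrac12]).$$
So $D=C_F(S)$ is an odd-like duadic code, split by the multiplier $-1$. It has dimension $(n+1)/2$, and $D^\perp=C_F(S\setminus\{1\})\subset D$. By Lemma 8, its distance is at least $n/(2\Delta)$.

**Part 3.** We use van Lint's doubling [vL], as in [CD]. Let $q$ be even, and put
$$D'=\{(u,\,u+v):u\in D,\ v\in D^\perp\}.$$
This code has length $2n$ and dimension $n$. Every nonzero word has a nonzero half, and that half lies in $D$. So the distance is at least $n/(2\Delta)$.

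The inner product of two words of $D'$ is
$$2\,u\cdot u'+u\cdot v'+v\cdot u'+v\cdot v'=0,$$
so $D'$ is self-dual.

Finally, $D'$ is invariant under shifting both halves simultaneously and under exchanging the halves. These maps generate $\mathbb Z/n\times\mathbb Z/2\cong\mathbb Z/2n$, acting regularly on the coordinates. So $D'$ is cyclic after reordering the coordinates. ∎

## 7. What remains open

The existence of asymptotically good cyclic codes is not decided here. By the Singleton bound, every profile satisfies $\Pr[\lambda\ge\delta]\le1-\delta+1/|G|$. Each factor in Lemma 4 therefore costs something in rate or in distance, and the number of factors in Theorem 1 is unbounded. Removing the remaining loss appears to need a different idea. Two intermediate questions are whether the losses in Theorems 1 and 3 can be made polylogarithmic, and whether the exponent $1/2$ can be beaten at constant rate.
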